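# A short proof of Iyama's correspondence for torsion-free classes and strict τ-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyama characterized the torsion-free classes with finitely many indecomposables homologically, categorically and numerically. We give a short, self-contained proof of his theorem. The theory of ladders is replaced by the horseshoe lemma and the fact that a one-sided inverse of a square matrix is two-sided. The torsion-free class is obtained as the kernel of a left exact functor. We also prove his companion theorem on hereditary torsion theories.

## 1. Introduction

Let Γ be an artin algebra, and let $\mathcal C=\operatorname{proj}\Gamma$ be the category of finitely generated projective left Γ-modules. The terms used below are recalled in §2.

**Theorem A** (Iyama [I, Theorem 2.1]). *The following are equivalent.*

1. *$\operatorname{gl.dim}\Gamma\le 2$, and both Γ and $\Gamma^{op}$ satisfy the $(2,2)$-condition.*
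2. *$\mathcal C$ is equivalent to a torsion-free class $\mathcal F\subseteq\operatorname{mod}\Lambda$ for some artin algebra Λ.*
3. *$\mathcal C$ is a strict τ-category.*
4. *$\mathcal C$ is a τ-category with a right additive function.*
5. *$\mathcal C$ is almost abelian.*

*In (2) one may require $\mathcal F$ to be faithful, that is, $\Lambda\in\mathcal F$. Each condition is also equivalent to its analogue for $\Gamma^{op}$.*

### Previous proofs

The proof in [I] draws on several other papers.

- The equivalence (1)⇔(3) is quoted from [I3, 6.3], and (2)⇔(5) from Rump [R1].
- The τ-sequences of a torsion-free class come from the Auslander–Smalø theorem [AS].
- The implication (1)⇒(2) uses minimal realizations, with separate arguments for closure under extensions and under submodules [I, 2.2–2.4].
- The implication (4)⇒(3) uses an existence theorem for Nakayama pairs [I1, 6.4]. That theorem rests on the theory of ladders, which goes back to Igusa and Todorov [IT].

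Parts of the theorem have other treatments. Rump [R2] proved a generalization of (2)⇔(3) in his work on ladder functors; see [I, 2.1.1]. Enomoto [E] and Henrard–Kvamme–van Roosmalen [HKR] developed Auslander correspondences for exact categories. Hanihara [H] extended (1)⇔(5) to reflexive modules over noetherian rings. The numerical criteria are still quoted from [I], for instance in the recent work of Chen and Guo [CG] on Cartan determinants. I know of no earlier proof of (4)⇒(3) that avoids ladders.

### What is new

The theorems are Iyama's. The contribution is a proof of all of Theorem A from textbook homological algebra, using none of the results above. It has two new steps.

- **(4)⇒(3).** Let $c$ be the Cartan matrix and φ the matrix that records the τ-sequences. Strictness says that $c\varphi=1$. We prove $\varphi c=1$ instead, using the horseshoe lemma.
- **(3)⇒(2).** For a suitable idempotent $e$, we identify $\mathcal C$ with the kernel of the left exact functor $\operatorname{Tor}_1^\Gamma(V,\operatorname{Hom}_{e\Gamma e}(e\Gamma,-))$, where $\operatorname{pd}V\le1$. Both closure properties are then automatic.

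The other implications are short arguments of a standard kind (compare [E, H, R1]), and they are given in full.

Section 4 proves Iyama's second theorem [I, Theorem 3.1], and is not needed for Theorem A. There an Euler characteristic replaces the ladder argument for additive functions.

## 2. The definitions in terms of modules

Modules are finitely generated, and maps are composed from right to left. A statement about Γ-modules that names no side applies to both sides. We write $JM$ for the radical of $M$ and put
$$\operatorname{top}M=M/JM,\qquad M^*=\operatorname{Hom}_\Gamma(M,\Gamma),\qquad E^iM=\operatorname{Ext}^i_\Gamma(M,\Gamma).$$
The symbol $\operatorname{Cok}$ always means the cokernel as a module. A map between projectives is *radical* if its image lies in the radical of the target. The duality $(-)^*$ identifies $\mathcal C^{op}$ with $\operatorname{proj}\Gamma^{op}$ and preserves radical maps.

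**The $(n,n)$-condition.** The *grade* of $M$ is $\inf\{i:E^iM\ne0\}$. We say that $M$ has *strong grade* $\ge n$ if all its submodules have grade $\ge n$. By the long exact sequence, this holds if and only if all its composition factors have grade $\ge n$.

Let $I^\bullet$ be the minimal injective resolution of ${}_\Gamma\Gamma$. For a simple left module $S$ we have $E^iS\cong\operatorname{Hom}(S,I^i)$. So a left module $M$ has strong grade $\ge n$ if and only if $\operatorname{Hom}(M,I^i)=0$ for all $i<n$. Since $\operatorname{Tor}_n(L,I)\cong\operatorname{Hom}(E^nL,I)$ for injective $I$, the following are equivalent:

- $\operatorname{pd}I^i<n$ for all $i<n$;
- $E^nL$ has strong grade $\ge n$ for all right modules $L$;
- the same holds for all simple right modules $L$.

This is the *$(n,n)$-condition*.

**Torsion-free classes and almost abelian categories.** A *torsion-free class* in $\operatorname{mod}\Lambda$ is a full subcategory closed under submodules and extensions. An additive category is *almost abelian* if it has kernels and cokernels, kernels are stable under pushout, and cokernels are stable under pullback.

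We use three elementary facts.

**(F1)** In a complex $X\xrightarrow fY\xrightarrow gZ$ in $\mathcal C$, the map $f$ is a weak kernel of $g$ if and only if the complex is exact. Dually, $g$ is a weak cokernel of $f$ if and only if the dual complex is exact. Monomorphisms in $\mathcal C$ are the injective maps, and $g$ is an epimorphism if and only if $(\operatorname{Cok}g)^*=0$. Kernels and pullbacks in $\mathcal C$ are those of modules. In particular, $\mathcal C$ has kernels if and only if $\operatorname{gl.dim}\Gamma\le2$.

**(F2)** Let $\operatorname{gl.dim}\Gamma\le2$. If $M$ has grade $\ge2$, the dual of a projective resolution $0\to P_2\to P_1\to P_0$ of $M$ is a resolution of $E^2M$. Hence $E^2$ is a duality between left and right modules of grade $\ge2$. For a left module $M$ of grade $\ge2$, the isomorphism $P^*\otimes-\cong\operatorname{Hom}(P,-)$ gives
$$\operatorname{Tor}_{2-i}(E^2M,-)\cong\operatorname{Ext}^i(M,-).$$

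**(F3)** Let $\operatorname{gl.dim}\Gamma\le2$. If $g'$ is the pullback of $g:Y\to Z$ along $h:Z'\to Z$ in $\mathcal C$, then $\operatorname{Im}g'=h^{-1}(\operatorname{Im}g)$. So $\operatorname{Cok}g'$ is the image of $Z'$ in $\operatorname{Cok}g$. As $h$ varies, these are exactly the submodules of $\operatorname{Cok}g$.

**τ-categories** [I, 1.3]. Consider a complex $X\xrightarrow fY\xrightarrow gZ$ of radical maps in $\mathcal C$. Suppose that every radical map out of $X$ factors through $f$, and that every radical map into $Z$ factors through $g$. The complex is a *right τ-sequence* if $f$ is a minimal weak kernel of $g$, and a *left τ-sequence* if $g$ is a minimal weak cokernel of $f$. It is a *τ-sequence* if it is both.

The category $\mathcal C$ is a *τ-category* if every object ends a right τ-sequence and starts a left τ-sequence. It is *strict* if $f$ is a monomorphism in the former and $g$ is an epimorphism in the latter.

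For a semisimple module $S$, let
$$\mathbf P(S)=\bigl(P_2(S)\to P_1(S)\to P_0(S)\bigr)$$
be the beginning of its minimal projective resolution, and put
$$\sigma S=\operatorname{Cok}\bigl(P_1(S)^*\to P_2(S)^*\bigr).$$
The two factorization conditions say that $\operatorname{Cok}f^*$ and $\operatorname{Cok}g$ are semisimple. By (F1), the right τ-sequences are therefore the complexes $\mathbf P(S)$ with $S$ a semisimple left module and $\sigma S$ semisimple. The left τ-sequences are the duals of the corresponding complexes of right modules. This gives:

**(F4)** $\mathcal C$ is a τ-category if and only if $\sigma S$ is semisimple for every simple module $S$ on either side. It is then strict if and only if $\operatorname{gl.dim}\Gamma\le2$.

**Additive functions** [I, 1.3.1]. On either side, consider the homomorphisms of Grothendieck groups
$$c:K_0(\operatorname{proj})\to K_0(\operatorname{mod}),\qquad \varphi:K_0(\operatorname{mod})\to K_0(\operatorname{proj})$$
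given by $c[P]=[P]$ and, for simple $S$, by
$$\varphi[S]=[P_0(S)]-[P_1(S)]+[P_2(S)].$$
Both groups are free of the same finite rank.

Let $l:K_0(\operatorname{proj}\Gamma)\to\mathbb Z$ be a homomorphism that is positive on nonzero projectives. For a projective right module $Q$, put $l(Q)=l(Q^*)$. Then $l$ is *right additive* if $l\varphi[S]\ge0$ for every simple left module $S$, with equality whenever $\operatorname{pd}S\ge2$. It is *additive* if this holds on both sides.

Finally, let $\mathcal D$ be the class of left or right modules all of whose composition factors have projective dimension $\ge2$.

## 3. Proof of Theorem A

We begin with the usual symmetry of almost split sequences (cf. [I1, 2.3]).

**Lemma 1.** *Let $\mathcal C$ be a τ-category and let $S\in\mathcal D$ be simple. Then $\sigma S$ is simple, it lies in $\mathcal D$, and $\mathbf P(\sigma S)\cong\mathbf P(S)^*$.*

*Proof.* Write $\mathbf P(S)=(X\xrightarrow fY\xrightarrow gZ)$, so that $X\ne0$. Let $T$ be a simple summand of $\sigma S=\operatorname{top}X^*$, and write
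$$\mathbf P(T)^*=(X'\xrightarrow{f'}Y'\xrightarrow{g'}Z').$$
Then $g'$ is a weak cokernel of $f'$. Its image is $JZ'$, because $\sigma T$ is semisimple.

The minimal presentation of $T$ is a direct summand of the presentation $f^*$ of $\sigma S$. So $f'$ is a direct summand of $f$, and $Y'\neq0$ by minimality of $f$. Factor $g|_{Y'}=hg'$ with $h:Z'\to Z$. Since $g:Y\to JZ$ is a projective cover,
$$Jh(Z')=g(Y')\not\subseteq J^2Z.$$
As $Z$ has simple top, $h$ is surjective, and so $g(Y')=JZ$. Minimality now gives $Y'=Y$ and then $X'=X$. Thus $\sigma S=T$ is simple.

Since $Z'\ne0$, we have $T\in\mathcal D$. By what we have just proved, $\sigma T=\operatorname{top}Z'$ is simple. Hence the surjection $h$ is an isomorphism. ∎

If $\mathcal C$ is strict, Lemma 1 shows that the modules in $\mathcal D$ have grade $\ge2$. It also shows that $\sigma=E^2$ is a bijection between the simple left modules and the simple right modules in $\mathcal D$.

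**Lemma 2.** *Let $\mathcal C$ be a τ-category. For every projective module $P$ there is a projective module $U$ with*
$$\varphi c[P]=[P]+[U]\qquad\text{and}\qquad U^*\in\mathcal D.$$

*Proof.* Apply the horseshoe lemma along a composition series of $P$, with factors $S_j$. This gives an exact sequence
$$Q_2\xrightarrow dQ_1\to Q_0\to P\to0$$
of projectives, in which the complex $Q_\bullet$ has a degreewise split filtration with factors $\mathbf P(S_j)$. Since $P$ is projective, the sequence splits. So $U=\operatorname{Ker}d$ is a direct summand of $Q_2$, and
$$\varphi c[P]=[Q_0]-[Q_1]+[Q_2]=[P]+[U],\qquad U^*\cong\operatorname{Cok}d^*.$$
The dual complex $Q_\bullet^*$ is filtered by the complexes $\mathbf P(S_j)^*$. By right exactness of cokernels, $\operatorname{Cok}d^*$ is filtered by quotients of the modules $\sigma S_j$. Each $\sigma S_j$ is zero or lies in $\mathcal D$, by Lemma 1. ∎

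We prove (3)⇔(4) and (1)⇒(3)⇒(2)⇒(5)⇒(1). Since (1) is left-right symmetric, the opposite conditions follow.

Fix an idempotent $e\in\Gamma$ such that a left module $M$ lies in $\mathcal D$ if and only if $eM=0$. It is obtained by lifting the appropriate central idempotent of $\Gamma/J\Gamma$.

### (4)⇒(3)

Let $l$ be right additive. If $P$ is a projective left module in $\mathcal D$, then $l\varphi$ vanishes on its composition factors. Lemma 2 gives
$$0=l\varphi c[P]=l(P)+l(U),$$
so $P=0$.

Now apply Lemma 2 to any projective *right* module. The resulting $U^*$ is a projective left module in $\mathcal D$, hence zero. Thus $\varphi c=1$ for right modules. These are square matrices, so $c\varphi=1$ as well.

For a simple right module $T$, exactness of $\mathbf P(T)$ gives
$$c\varphi[T]=[T]+[\Omega^3T],$$
where $\Omega^3T$ is the third syzygy. Therefore $\Omega^3T=0$ for all such $T$. So $\operatorname{gl.dim}\Gamma\le2$, and $\mathcal C$ is strict by (F4).

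### (3)⇒(4)

Let $l(X)$ be the length of $eX$ over the commutative artinian base ring. For a simple left module $S$, the complex $\mathbf P(S)$ is a full resolution. So $l\varphi[S]$ is the length of $eS$, which is nonnegative and vanishes for $S\in\mathcal D$. A nonzero projective $X$ has grade $0$, so it is not in $\mathcal D$, and $l(X)>0$.

### (1)⇒(3)

Let $S$ be a simple left module with $\operatorname{pd}S=2$. We have $\operatorname{gl.dim}\Gamma\le2$ and $\operatorname{pd}(I^0\oplus I^1)\le1$, so every submodule of $I^0\oplus I^1$ has projective dimension $\le1$. Hence $S$ does not embed in $I^0\oplus I^1$, and $S$ has grade $2$.

Let $T$ be a simple submodule of $E^2S$. It has grade $2$ by the $(2,2)$-condition for $\Gamma^{op}$. Since $E^3=0$, (F2) gives a surjection
$$S\cong E^2E^2S\twoheadrightarrow E^2T\ne0.$$
Thus $S\cong E^2T$, and $\sigma S=E^2S\cong T$ is simple.

The same argument applies to right modules, and $\sigma S=0$ when $\operatorname{pd}S\le1$. Now apply (F4).

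### (3)⇒(2), with $\mathcal F$ faithful

Put $\Lambda=e\Gamma e$. The exact functor $M\mapsto eM$ has the right adjoint
$$G=\operatorname{Hom}_\Lambda(e\Gamma,-):\operatorname{mod}\Lambda\to\operatorname{mod}\Gamma .$$
The counit $eGN\to N$ is an isomorphism, so $G$ is fully faithful. We first check two standard properties of $G$ (cf. [A]).

*For every left module $D\in\mathcal D$, we have $\operatorname{Hom}(D,GN)=0=\operatorname{Ext}^1(D,GN)$.* The first equality follows by adjunction. For the second, take an extension $0\to GN\to M\to D\to0$. It gives an isomorphism $eM\cong N$, whose adjoint $M\to GN$ splits the extension.

*For $P\in\mathcal C$, the unit $P\to G(eP)$ is an isomorphism.* Its kernel and cokernel are killed by $e$, so they have grade $\ge2$. Hence the unit is injective and splits. Its cokernel then lies in $\mathcal D$ and embeds in $G(eP)$, so it is zero.

It follows that $G$ restricts to an equivalence
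$$\mathcal F:=\{N\in\operatorname{mod}\Lambda: GN\text{ is projective}\}\xrightarrow{\ \sim\ }\mathcal C,$$
and that $\Lambda=e(\Gamma e)$ lies in $\mathcal F$.

The module $GN$ is projective if and only if $\operatorname{Tor}_1(T,GN)=0$ for every simple right module $T$. When $\operatorname{pd}T=2$, this vanishing is automatic. Indeed, $T=E^2S$ for a simple $S\in\mathcal D$, and (F2) gives
$$\operatorname{Tor}_1(T,GN)\cong\operatorname{Ext}^1(S,GN)=0.$$
(A similar use of Tor appears in [MS, §1].) Let $V$ be the direct sum of the remaining simple right modules. Then
$$\mathcal F=\{N:\operatorname{Tor}_1(V,GN)=0\}.$$
Since $\operatorname{pd}V\le1$, the functor $\operatorname{Tor}_1(V,-)$ is left exact, and so is $G$. The kernel of a left exact functor is closed under submodules and extensions. Thus $\mathcal F$ is a torsion-free class.

### (2)⇒(5), for any $\mathcal F$

The kernel in $\mathcal F$ of a map $f$ is its module kernel. Its cokernel in $\mathcal F$ is the largest quotient of $\operatorname{Cok}f$ that lies in $\mathcal F$. So the kernels and cokernels in $\mathcal F$ are precisely the first and second maps of short exact sequences with all terms in $\mathcal F$.

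Push out or pull back such a sequence in $\operatorname{mod}\Lambda$ along a map of $\mathcal F$. The new sequence again has all terms in $\mathcal F$, by closure under extensions. Hence $\mathcal F$ is almost abelian.

### (5)⇒(1)

By (F1), $\operatorname{gl.dim}\Gamma\le2$. Let $0\to Q_2\to Q_1\to Q_0$ be a projective resolution of a right module $L$. The dual map $g:Q_1^*\to Q_2^*$ is a cokernel in $\mathcal C$, and $\operatorname{Cok}g=E^2L$.

By (F3), any submodule $N$ of $E^2L$ has the form $\operatorname{Cok}g'$ for a pullback $g':Y\to Z$ of $g$. By (5), $g'$ is a cokernel in $\mathcal C$, hence the cokernel of its kernel $X\to Y$. So $0\to X\to Y\to Z$ is a projective resolution of $N$ whose dual $0\to Z^*\to Y^*\to X^*$ is exact. Thus $N$ has grade $\ge2$.

This is the $(2,2)$-condition for Γ. It also holds for $\Gamma^{op}$, because (5) is self-dual. Theorem A is proved. ∎

## 4. The hereditary case

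A torsion-free class $\mathcal F$ is *hereditary* if its torsion class $\{N:\operatorname{Hom}(N,\mathcal F)=0\}$ is closed under submodules. An almost abelian category is *integral* if epimorphisms are stable under pullback and monomorphisms are stable under pushout.

For indecomposables $A,B$ of a τ-category $\mathcal C$, let $\mu_A^-$ be the first map of $\mathbf P(\operatorname{top}A^*)^*$, and let $\mu_B^+$ be the last map of $\mathbf P(\operatorname{top}B)$. Following [I, 1.4], $(A,B)$ is a *Nakayama pair* if there are maps $a_i:X_i\to Y_i$ for $0\le i\le n$, with $a_0=\mu_A^-$ and $a_n=\mu_B^+$, and τ-sequences
$$X_{i+1}\xrightarrow{\binom{a_{i+1}}{g_i}}Y_{i+1}\oplus X_i\xrightarrow{(f_i\ \ a_i)}Y_i\qquad(0\le i<n).\tag{$*$}$$

**Theorem B** (Iyama [I, Theorem 3.1]). *The following are equivalent.*

1. *Γ is Auslander-regular of global dimension $\le2$; that is, $\operatorname{gl.dim}\Gamma\le2$, $I^0$ is projective and $\operatorname{pd}I^1\le1$.*
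2. *$\mathcal C$ is equivalent to a hereditary torsion-free class over an artin algebra.*
3. *$\mathcal C$ is a strict τ-category, and for every indecomposable $A$ with $\operatorname{pd}\operatorname{top}A^*=1$ there is a Nakayama pair $(A,B)$.*
4. *$\mathcal C$ is a τ-category with an additive function.*
5. *$\mathcal C$ is integral almost abelian.*

*The class in (2) may be taken faithful. Each condition is also equivalent to its analogue for $\Gamma^{op}$.*

We compare each condition with the following one:

**(H)** If $M$ is a left module with $M^*=0$, then $N^*=0$ for all submodules $N\subseteq M$.

The module $I^0$ is projective if and only if Γ has a faithful projective-injective left module. This property is left-right symmetric, by the standard duality. If it holds, then $M^*=0$ is equivalent to $\operatorname{Hom}(M,I^0)=0$. So projectivity of $I^0$ implies (H) on both sides.

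### Reduction to Theorem A

Conditions (2)–(5) visibly imply the conditions of Theorem A. For (1) we need the $(2,2)$-condition for $\Gamma^{op}$. This is a case of Auslander's symmetry theorem [FGR, 3.7], and here is a direct proof.

Let $S$ be a simple left module with $\operatorname{pd}S=2$. It has grade $2$, by the first paragraph of (1)⇒(3) in §3. Choose an exact sequence $0\to N\to E^2S\to T\to0$ with $T$ simple. By (H) for right modules, $N^*=0$. The long exact sequence then shows that $T$ has grade $2$ and that
$$0\to E^1N\to E^2T\to S\to E^2N\to0$$
is exact. The middle map is nonzero by (F2), so $E^2N=0$ and $\operatorname{pd}N\le1$. Together with $N^*=0$, this gives $N\cong E^1E^1N$. But $E^1N\subseteq E^2T$ has grade $\ge2$ by the $(2,2)$-condition for Γ. So $N=0$, and $E^2S$ is simple of grade $2$, as required.

From now on we assume the conditions of Theorem A. We record two consequences.

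**(a)** *$E^2M\in\mathcal D$ for every module $M$.* This follows from Lemma 1 by induction on length.

**(b)** *$(E^1L)^*=0$ for every simple module $L$.* Indeed, $E^1L=0$ unless $\operatorname{pd}L=1$. In that case $(E^1L)^*$ is the kernel of the injective map $P_1(L)\to P_0(L)$.

### Conditions (1), (2), (4) and (5)

**(1)⇔(H).** We have seen that (1) implies (H). Conversely, (H) and (b) show that $E^1L$ has strong grade $\ge1$ for every simple right module $L$. This is the $(1,1)$-condition, so $I^0$ is projective. In particular, (H) is left-right symmetric.

**(5)⇔(H).** By (F1) and (F3), (H) says that epimorphisms are stable under pullback. Its analogue for right modules says that monomorphisms are stable under pushout.

**(H)⇒(2).** Take the faithful class $\mathcal F$ and the functor $G$ from §3. Since $G$ is fully faithful, the torsion class is $\{N:(GN)^*=0\}$. It is closed under submodules by (H) and left exactness of $G$.

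**(2)⇒(4).** For $X\in\mathcal F$, let $l(X)$ count the composition factors of $X$ that are not torsion. This count is additive on exact sequences of Λ-modules and vanishes exactly on the torsion modules. So $l(X)>0$ for $0\neq X\in\mathcal F$.

For simple $S\in\mathcal D$, the associated τ-sequence is a kernel-cokernel pair. It is therefore a short exact sequence of Λ-modules, and $l\varphi[S]=0$. For the other simple modules, the τ-sequence reduces to a single map $X\to Y$. If $S$ is a left module, this map is a monomorphism, so $l\varphi[S]=l(Y)-l(X)\ge0$. If $S$ is a right module, it is an epimorphism and so has torsion cokernel. Then $l\varphi[S]=l(X)-l(Y)\ge0$.

**(4)⇒(H).** Put $\chi(M)=l\varphi[M]$ on both sides. This function is nonnegative, additive on exact sequences, and zero on $\mathcal D$. It agrees with $l$ on projectives, since $\varphi=c^{-1}$. Dualizing a projective resolution and using (a), we get
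$$\chi(M)=\chi(M^*)-\chi(E^1M).$$
Hence $M^*=0$ implies $\chi(M)=0$.

Conversely, suppose $M^*\ne0$. Then $S^*\ne0$ for some composition factor $S$ of $M$. The module $S^*$ is projective, being the kernel of a map of projectives. Also $\chi(E^1S)=0$, by (b) and the implication just proved. So
$$\chi(M)\ge\chi(S)=l(S^*)>0.$$
Thus $M^*=0$ if and only if $\chi(M)=0$, and the latter condition passes to submodules.

### Nakayama pairs

Whenever $X'\xrightarrow{\binom{a'}g}Y'\oplus X\xrightarrow{(f\ a)}JY\to0$ is exact, $f$ induces an isomorphism
$$\operatorname{Cok}a'\cong JY/a(X)=J\operatorname{Cok}(a:X\to Y).\tag{$**$}$$

**(3)⇒(1).** Let $L=\operatorname{top}A^*$ be a simple right module with $\operatorname{pd}L=1$. Put $M=E^1L=\operatorname{Cok}\mu_A^-$, and take sequences $(*)$ for a Nakayama pair $(A,B)$.

By $(**)$, $\operatorname{Cok}a_i\cong J^iM$. In particular $J^nM\cong\operatorname{top}B$ is simple, which also shows that $A$ determines $B$. For $i<n$, the module $J^iM/J^{i+1}M\cong\operatorname{top}Y_i$ has grade $\ge2$, because $(*)$ is a kernel-cokernel pair. Hence, using (b), there is an exact sequence
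$$0=M^*\to(J^nM)^*\to E^1(M/J^nM)=0.$$
So all composition factors of $E^1L$ have grade $\ge1$. For the other simple right modules, $E^1L=0$. This proves the $(1,1)$-condition.

**(H)⇒(3).** Let $A$, $L$ and $M$ be as above, and write $\mu=\mu_A^-:A\to Y_0$. This is a minimal presentation of $M\ne0$. The module $M$ is indecomposable, because $A$ is indecomposable and $M^*=0$ excludes projective summands.

*Step 1. Every proper quotient of $M$ lies in $\mathcal D$, and $\operatorname{soc}M$ is simple.*

Let $0\ne N\subseteq M$. By (H), $N^*=0$, so
$$0\to E^1(M/N)\to E^1M\to E^1N$$
is exact. Moreover,
$$E^1M=(\operatorname{Im}\mu)^*/\operatorname{Im}\mu^*\subseteq A^*/\operatorname{Im}\mu^*=L.$$
Suppose that $E^1(M/N)\neq0$. Then $E^1M=L$, and the map $E^1M\to E^1N$ is zero. The first statement says that every map $A\to\Gamma$ kills $\operatorname{Ker}\mu$, so μ is injective. The second then implies that $0\to A\to Y_0\to M\to0$ splits over $N$. So $N$ embeds in $Y_0$, contradicting $N^*=0$.

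Thus $M/N$ has grade $\ge2$, and $M/N\cong E^2E^2(M/N)$ lies in $\mathcal D$ by (a).

Since $L\notin\mathcal D$, every right module $D\in\mathcal D$ satisfies $D\otimes A\cong\operatorname{Hom}(A^*,D)=0$, and hence $\operatorname{Tor}_1(D,M)=0$. By (F2) and (a), it follows that $\operatorname{Ext}^1(M/N,M)=0$. Taking $N=\operatorname{soc}M$, we see that every idempotent endomorphism of $\operatorname{soc}M$ extends to $M$. The extension is nilpotent or invertible, so the idempotent is $0$ or $1$. Hence $\operatorname{soc}M$ is simple.

*Step 2. Construction of the sequences $(*)$.*

Put $M_i=J^iM$, and let $n$ be maximal with $M_n\ne0$. Then $M_n=\operatorname{soc}M$.

We borrow the idea of special morphisms from [I1]. Call $a:X\to Y$ *special* if $\operatorname{Cok}(a+h)\cong\operatorname{Cok}a$ for every $h:X\to J^2Y$. Such an $h$ lifts to a radical map into the projective cover of $JY$. So if ν is the first map of the left τ-sequence starting at $X$, then $h=r\nu$ for a radical map $r$. In particular μ is special, since $\mu+h=(1+r)\mu$.

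Starting from $a_0=\mu$, we construct special minimal presentations $a_i$ of $M_i$. Suppose that $a=a_i:X\to Y$ is given, with $i<n$.

The map $\operatorname{top}X\to JY/J^2Y$ induced by $a$ is injective. Otherwise $a$ would send a nonzero summand $W$ of $X$ into $J^2Y$. Some $a+h$ would then vanish on $W$ and give a smaller presentation of $M_i$.

So $a$ extends to a projective cover $(f\ a):Y'\oplus X\to JY$, and
$$\mathbf P(\operatorname{top}Y)=\Bigl(X'\xrightarrow{\binom{a'}g}Y'\oplus X\xrightarrow{(f\ a)}Y\Bigr).$$
By Step 1, $\operatorname{top}Y\cong M_i/M_{i+1}$ lies in $\mathcal D$, so this is a τ-sequence by Lemma 1. By $(**)$, $a'$ presents $M_{i+1}$.

*The map $a'$ is special.* Write a map $h':X'\to J^2Y'$ as $ra'+sg$, with $r$ and $s$ radical. Change the middle term by the automorphism $\left(\begin{smallmatrix}1+r&s\\0&1\end{smallmatrix}\right)$. This replaces $a'$ by $a'+h'$, and $a$ by $a+h$, where $h=-f(1+r)^{-1}s$ has image in $J^2Y$. By $(**)$,
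$$\operatorname{Cok}(a'+h')\cong J\operatorname{Cok}(a+h)\cong M_{i+1}.$$

*The presentation $a'$ is minimal.* For every simple right module $T$, the map
$$\operatorname{Tor}_2(T,M_i)\to\operatorname{Tor}_2(T,M_i/M_{i+1})=T\otimes X'$$
is zero. This is clear if $\operatorname{pd}T\le1$. Otherwise $\operatorname{Tor}_2(T,-)\cong\operatorname{Hom}(S,-)$ for a simple module $S$, by (F2), and $\operatorname{soc}M_i\subseteq M_{i+1}$.

So $T\otimes X'$ embeds in $\operatorname{Tor}_1(T,M_{i+1})=T\otimes X''$, where $X''$ is the direct summand of $X'$ occurring in a minimal presentation. Comparing lengths for all $T$ gives $X'=X''$. As $a'$ is also radical, it is minimal.

Put $a_{i+1}=a'$. The last map $a_n$ is a minimal presentation of the simple module $M_n$, so it is $\mu_B^+$ for $B=Y_n$. Thus $(A,B)$ is a Nakayama pair.

All five conditions are therefore equivalent to Theorem A's conditions together with (H). These are left-right symmetric, and Theorem B is proved. ∎
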